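\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\s}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\K}{{\cal K}}
\newcommand{\W}{{\cal W}}
\newcommand{\D}{{\cal D}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\renewcommand{\O}{{\cal O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\centerline{\Large\bf Large domains in the metastable states}
\vspace{.3cm}
\centerline{\Large\bf of the Kawasaki--Ising chain}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the blocked state reached by an Ising chain under zero-temperature
Kawasaki dynamics, starting from independent spins.
For a non-magnetized initial state, and for any rate $0<W_0\le1$ of the
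constant-energy moves, we prove that the distribution of domain sizes is
\[
f(\ell)=2^{-\ell}\exp\left(\frac{4}{3\pi^2}\ln^3\ell
+O(\ln^2\ell\,\ln\ln\ell)\right).
\]
We deduce that the blocked state is described neither by a finite transfer
matrix, nor by a Gibbs ensemble with short-range interactions,
nor by independent domains.
This establishes the failure of the Edwards hypothesis for this model,
previously known from simulations, and extends it to all ensembles
built on finitely many local observables.
\end{abstract}

\section{Introduction}

A system with exponentially many metastable states, once quenched,
selects one of them with a probability set by its basin of attraction.
The Edwards hypothesis~\cite{edwards} asserts that the basins can be ignored,
all metastable states of a given energy being equally likely.
The outcome of the quench would then be an `a priori' ensemble,
that is, an equilibrium ensemble restricted to the metastable states.

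Ising chains at zero temperature are a standard test of this idea
(see~\cite{gl,kl} for reviews).
When every move lowers the energy, the dynamics reduces to random sequential
adsorption and can be solved~\cite{plk,dgl1}.
The hypothesis is then found to fail~\cite{dgl1}.
Camia~\cite{camia} has given another proof of its failure,
based on the FKG inequality, for attractive single-spin-flip dynamics.
Neither method covers Kawasaki dynamics~\cite{kawa} with constant-energy moves,
where isolated spins diffuse before being absorbed~\cite{cks}.
This case was investigated by De~Smedt, Godr\`eche and Luck~\cite{dgl2}.
Their simulations showed that the domain sizes of the blocked states are
neither geometrically distributed nor independent.
They also suggested an exponential tail, with a decay length
$\xi_\dom=1.75$ for the Metropolis rule, against an a priori value of $2.603$.
To our knowledge these findings have remained numerical.

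In this work we determine the tail of the distribution of domain sizes,
and use it to rule out whole classes of statistical descriptions.
Section~\ref{s2} couples the dynamics to independent random walks.
Section~\ref{s3} solves a problem of non-colliding walkers leaving an interval.
The tail is derived in Section~\ref{s4},
and compared with a priori ensembles in Section~\ref{s5}.

The model is that of Ref.~\cite{dgl2}, taken directly on the infinite chain.
The spins $\s_n=\pm1$, $n\in\mathbb{Z}$, are initially independent,
equal to $+$ with probability $p\in(0,1)$ and to $-$ with probability $q=1-p$.
The bond $(n,n+1)$, called bond $n$, is written 0 if its two spins agree
and 1 otherwise.
Two opposite neighboring spins are exchanged at the rates of Table~\ref{t1}.
We assume $0<W_0\le1$.
This is the range with diffusion considered in~\cite{dgl2},
and it contains the heat-bath ($W_0=1/2$) and Metropolis ($W_0=1$) rules.

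\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
move&bonds&example&rate\\
\hline
condensation&$111\to010$&${-}{+}{-}{+}\to{-}{-}{+}{+}$&1\\
diffusion&$011\leftrightarrow110$&${+}{+}{-}{+}\leftrightarrow{+}{-}{+}{+}$&$W_0$\\
\hline
\end{tabular}
\caption{\small The moves in bond variables. The middle two spins are exchanged.}
\label{t1}
\end{center}
\end{table}

We shall see that the chain converges almost surely to a blocked configuration,
i.e., one without isolated spins.
Let $\mu$ be the law of this configuration, and $\rho_+(\ell)$
the density per site of its plus domains of exactly $\ell$ spins.
Our main result is that, as $\ell\to\infty$,
\begin{equation}
\boxed{\;\rho_+(\ell)=p^\ell\exp\left(\gamma\ln^3\ell
+O(\ln^2\ell\,\ln\ln\ell)\right),\qquad\gamma=\frac{4}{3\pi^2},\;}
\label{main}
\end{equation}
uniformly in $0<W_0\le1$.
The same holds for minus domains, with $q$ in place of $p$.
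For $p=1/2$ the distribution $f(\ell)$ of domain sizes is proportional
to $\rho_+(\ell)$, and so
\[
\xi_\dom=\frac{1}{\ln2}=1.442695\ldots
\]
exactly, whatever $W_0$.
We prove three consequences of~(\ref{main}), for all $p$ and $W_0$ as above.
\begin{itemize}
\item[(A)] The law $\mu$ is not given by any finite transfer matrix,
even one with hidden states.
\item[(B)] The law $\mu$ is not a Gibbs measure on blocked configurations
for any translation-invariant interaction which has finite range,
or more generally whose boundary energy on $\ell$ sites is $o(\ln^3\ell)$.
\item[(C)] The sizes of successive domains are not independent.
\end{itemize}
Throughout, $c$ and $C$ denote positive constants whose values may change
from line to line. They never depend on $W_0$.

\section{Statistics of dimer histories}
\label{s2}

\subsection{Letters and dimers}

We call a satisfied bond a {\it letter}, and give it the sign of its two spins.
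A diffusive move shifts one letter by two bonds,
without changing its sign or the order of the letters.
A condensation creates two consecutive letters of opposite signs.
Letters therefore never disappear, and the word they form only changes
by insertions of $+-$ or $-+$.
A plus domain of $\ell$ spins in the final state is a maximal run
of $\ell-1$ plus letters in the final word.
The conservation of the word under diffusion is the invariance of the
`irreducible string' of Menon, Barma and Dhar~\cite{mbd},
whose picture of diffusing dimers we follow.

The possibly empty run of $g$ unsatisfied bonds between two consecutive letters
is a {\it gap}.
It is odd if and only if the two letters have opposite signs.
We say that it holds $n=\lfloor g/2\rfloor$ {\it dimers},
numbered from left to right, the $r$th one being located on its $(2r-1)$th bond.
The moves now read as follows.
\begin{itemize}
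\item
The first dimer of a gap jumps over the letter on its left at rate $W_0$,
and the last one jumps over the letter on its right at rate $W_0$.
\item
For each $j=0,\dots,g-3$, at unit rate, the gap splits into three gaps
of sizes $j$, $1$, $g-3-j$.
The first $\lfloor j/2\rfloor$ dimers go to the left gap and
the last $\lfloor(g-3-j)/2\rfloor$ to the right gap.
The remaining one or two dimers die.
\end{itemize}
Dimers thus keep their identity and their order, and none is ever created.
A configuration is blocked when it has no dimers.

\subsection{Clocks and random walks}

Give each dimer three Poisson clocks of unit rate, called right, left and third.
Each ring of a right or left clock is declared {\it active}
with probability $W_0$; this is where we use $W_0\le1$.
The effect of a ring is given in Table~\ref{t2}.
Every diffusive move and every value $j=0,\dots,g-3$ appears there exactly once,
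with its correct rate.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
clock&condition&effect\\
\hline
right&$r=n$, ring active&jump to the right\\
right&$r<n$&split with $j=2r-1$; dimers $r$, $r+1$ die\\
left&$r=1$, ring active&jump to the left\\
left&$r>1$, $g$ even&split with $j=2r-4$; dimers $r-1$, $r$ die\\
left&$r>1$, $g$ odd&split with $j=2r-2$; dimer $r$ dies\\
third&$r=1$, $g$ odd&split with $j=0$; dimer 1 dies\\
\hline
\end{tabular}
\caption{\small Effect of a ring of a clock of the $r$th of the $n$ dimers
in a gap of size $g$. All other rings have no effect.}
\label{t2}
\end{center}
\end{table}

To define these clocks on the infinite chain,
start from the usual graphical construction of the dynamics~\cite{liggett}.
Attribute each move to a clock according to Table~\ref{t2},
using independent coins to mark the rings that cause a split as active or not.
Supply the rings without effect, including those after death,
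from auxiliary Poisson processes.
Given the initial configuration, the resulting counting processes
have constant intensities and no common jumps.
By Watanabe's theorem~\cite{bremaud}, such processes are independent Poisson
processes, with increments independent of the past.
In particular, conditioning on the whole history of some clocks
leaves the others Poissonian.

Let $S_i(t)$ be the number of active right rings of dimer $i$ up to time $t$,
minus the number of its active left rings.
The $S_i$ are independent simple random walks.
An active ring makes a living dimer either jump or die.
Hence, {\it as long as dimer $i$ is alive, $S_i$ is its net number of jumps
to the right}.

Label the dimers in their order, and let $\zeta_i$ be their initial locations.
For $i<j$, as long as both dimers are alive,
\begin{equation}
S_i(t)-S_j(t)<\zeta_j-\zeta_i.
\label{nocross}
\end{equation}
Indeed, let $d$ letters separate them initially,
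so that $\zeta_j-\zeta_i\ge d+2(j-i)$.
Each condensation between them kills an intermediate dimer
and creates two letters.
The number of letters between them at time $t$, which is non-negative,
is therefore at most $d+S_j-S_i+2(j-i-1)$.

The estimates of the next two subsections are stated for dimers
coming from the left.
Their mirror images also hold, and are indicated by a superscript $+$.
The only asymmetry of Table~\ref{t2} is harmless,
because every dimer in an odd gap is killed at unit rate
by its own left or third clock.

\subsection{Range of a dimer}

Let $a$ be an initial letter and $i$ a dimer on its left.
Suppose that $w$ odd gaps initially lie between the gap of $i$ and $a$.
Conditionally on the initial configuration and on the clocks of any dimers
to the right of $i$, we have
\begin{equation}
\Prob(i\text{ ever jumps over }a)\le(2/3)^w.
\label{walls}
\end{equation}

To prove this, call $i$ {\it exposed} when it is the first dimer of an odd gap.
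An {\it escape} occurs when $i$ is exposed and either it jumps to the right
or another dimer enters its gap from the left.
Let $w_t$ be the number of odd gaps between the gap of $i$ and $a$,
plus one if $i$ is exposed.
This number only decreases at escapes, by one unit. Indeed:
\begin{itemize}
\item if $i$ jumps to the right into an odd gap, it becomes exposed;
\item if $i$ jumps to the left out of an odd gap, that gap joins the count;
\item a split on the right of $i$ creates an odd gap there,
which makes up for the loss of the split gap or of the exposure;
\item a split on the left of $i$ in its own gap is only possible
when $i$ is not exposed.
\end{itemize}
Just before $i$ jumps over $a$, either $w_t=0$, or $w_t=1$
and this jump is an escape.
So at least $w$ escapes are needed.
While $i$ is exposed, escapes occur at rate at most 2
and its third clock kills it at rate 1.
The clocks involved belong to $i$ or to dimers on its left.
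The process equal to $(3/2)^{\text{number of escapes}}$ while $i$ is alive,
and to 0 afterwards, is thus a supermartingale.
The maximal inequality gives~(\ref{walls}).

We call a {\it cell} the stretch of the word between two consecutive
initial letters, and identify an initial letter with its initial bond.
Let $R^-(a)$ be the largest initial distance to $a$ of a dimer
which starts on the left of $a$ and visits the cell immediately
to the left of $a$ (zero if there is none).
Denote by $\Prob_a$ the probability conditioned on the initial spins
$\s_n$, $n\ge a$, and on the clocks of any dimers to the right of $a$.
Then
\begin{equation}
\Prob_a(R^-(a)\ge X)\le C\e^{-cX}.
\label{range}
\end{equation}
Indeed, cut the spins to the left of $a$ into blocks of four.
Let $w(x)$ be the number of blocks equal to ${+}{+}{-}{-}$
among the first $\lfloor(x-2)/4\rfloor$.
Each of them is an odd gap without dimers.
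By~(\ref{walls}), a dimer at distance $x$ visits the cell
with probability at most $(2/3)^{w(x)-1}$.
The mean of this bound decays exponentially in $x$,
and summing over $x\ge X$ gives~(\ref{range}).
The argument applies uniformly to independent spins whose probabilities
of being $+$ stay in a compact subset of $(0,1)$.

By~(\ref{range}), each cell is visited by finitely many dimers,
so that finitely many letters are created in it.
By~(\ref{walls}), each dimer visits finitely many cells.
As $S_i$ is unbounded, every dimer dies.
Each letter therefore moves finitely many times,
and the chain converges almost surely to a blocked configuration.

\subsection{Number of long-lived dimers}

Let $N^-(a)$ be the largest $n\ge0$ for which there are $n$ dimers
that start on the left of $a$, visit the cell immediately to the left of $a$,
and each make at least $n$ jumps in their life.
This number has a superexponential tail:
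\begin{equation}
\Prob_a(N^-(a)\ge n)\le C\,n^{-cn}.
\label{long}
\end{equation}

Set $X=\lfloor n^{13/12}\rfloor$ and $s=\lfloor n/2\rfloor$.
By~(\ref{range}) we may assume $R^-(a)\le X$.
There are then $2s$ dimers, initially within distance $X$ of $a$,
which each make at least $n$ jumps.
They can be chosen in at most $(\e X/2s)^{2s}$ ways.
Group them into $s$ successive pairs, with initial separations
$d_1,\dots,d_s$, so that $d_1+\dots+d_s\le X$.
In each pair, the dimer that dies first makes its $n$ jumps while both are alive.
By~(\ref{nocross}), the difference of the two walks
makes $n$ steps without reaching the corresponding $d_r$.
By the reflection principle this has probability at most $Cd_r/\sqrt n$.
The pairs are independent and $\prod_r d_r\le(X/s)^s$.
The total probability is thus at most
\[
\left(\frac{CX^3}{s^3\sqrt n}\right)^s\le\left(Cn^{-1/4}\right)^s,
\]
which proves~(\ref{long}).

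\section{Emptying an interval: vicious walkers}
\label{s3}

In this section time is rescaled so that the walks jump at unit rate
in each direction.
Start independent walkers from the sites of a set
$A\subset\{1,\dots,L-1\}$, and remove each of them when it reaches 0 or $L$.
Let $h(A)$ be the probability that no two of them ever meet, and set
\[
Z_n(L)=\sum_{|A|=n}h(A).
\]
Let $h_\delta(A)$ be the probability that, in addition,
all exits occur in the time windows $[2r\delta,(2r+1)\delta)$, $r=0,1,\dots$,
with at most one exit per window at each end.
Successive exits at the same end are then separated by at least $\delta$.

We prove two estimates, valid for $U$ large enough.
First, for all $n$ and all $L\le\e^U$,
\begin{equation}
Z_n(L)\le(C/U)^n\exp(\gamma U^3+CU^2\ln U).
\label{zup}
\end{equation}
Second, there is an even integer $k\le U^2$, depending only on $U$,
such that for $\delta=U^5$ and $\e^U/2\le L\le\e^U$,
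\begin{equation}
\sum_{|A|=k}h_\delta(A)\ge\exp(\gamma U^3-CU^2\ln U).
\label{zlow}
\end{equation}
The starting point is the classical determinantal and Pfaffian treatment
of such `vicious' walkers~\cite{km,fisher,stem}.
Exit problems for a fixed number of them are studied in~\cite{kms}.
Here their number grows with $L$.

\subsection{Pfaffian formulas}

For $j=1,\dots,L-1$, let $\theta_j=\pi j/L$, $\lam_j=4\sin^2(\theta_j/2)$
and $\epsilon_j=(-1)^{j+1}$.
An exit point $b$ consists of an end and a time.
For one walker started at $x$, its density is
\begin{equation}
\omega(x,b)=\frac2L\sum_j\sin(\theta_jx)\,\psi_j(b),\qquad
\psi_j(0,t)=\epsilon_j\psi_j(L,t)=\sin\theta_j\,\e^{-\lam_jt}.
\label{exit}
\end{equation}
Order the exit points by listing those at 0 by increasing time,
and then those at $L$ by decreasing time.
Walkers which start from $x_1<\dots<x_n$ and do not meet
exit at points $b_1<\dots<b_n$.
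The density of this event is $\det[\omega(x_i,b_r)]$,
by the Karlin--McGregor argument~\cite{km}:
exchanging the paths of two walkers after the first meeting
cancels all other contributions to the determinant.

For a set $J$ of $n$ modes, let
$\Psi_J(A)=\det[\sin\theta_jx_i]_{j\in J,\,x_i\in A}$.
The functions $(2/L)^{n/2}\Psi_J$ form an orthonormal basis
on the sets of size $n$.
Let $n=2s$ be even.
The Cauchy--Binet formula and de Bruijn's formula~\cite{bruijn} give
\[
\hat h(J):=\sum_Ah(A)\Psi_J(A)=\int_{b_1<\dots<b_n}\det[\psi_j(b_r)]
=\Pf[Q_{jl}]_{j,l\in J},
\]
where $Q_{jl}=\iint\sgn(b'-b)\,\psi_j(b)\psi_l(b')$.
The same formula holds for $h_\delta$, with exit points replaced by windows
and each $\psi_j$ by its integrals over the windows.
Treating separately the four choices of ends, we find in both cases
\[
Q_{jl}=M_jM_l\left[(1-\epsilon_j\epsilon_l)\frac{\nu_j-\nu_l}{\nu_j+\nu_l}
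+\epsilon_l-\epsilon_j\right],
\]
with
\begin{equation}
\begin{array}{lll}
M_j=\dfrac12\cot\dfrac{\theta_j}2,&\nu_j=\lam_j&\text{for }h,\\[10pt]
M_j=\dfrac{\cot(\theta_j/2)}{2(1+\e^{-\lam_j\delta})},\qquad
&\nu_j=\tanh(\lam_j\delta)\qquad&\text{for }h_\delta.
\end{array}
\label{mnu}
\end{equation}
Thus $Q_{jl}=0$ if $j$ and $l$ have the same parity,
while $Q_{jl}=4M_jM_l\,\nu_j/(\nu_j+\nu_l)$ for $j$ even and $l$ odd.
The Pfaffian vanishes unless $J$ has $s$ even and $s$ odd modes.
In that case, write the $\nu_j$ as a common constant times $\e^{-2u_i}$
for the even modes and $\e^{-2v_i}$ for the odd ones, with $i=1,\dots,s$.
Then
\begin{equation}
|\hat h(J)|=2^s\,\D(u,v)\prod_{j\in J}M_j,\qquad
\D(u,v)=\left|\det\left[\frac{\e^{v_{i'}-u_i}}{\cosh(u_i-v_{i'})}\right]\right|,
\label{hhat}
\end{equation}
and likewise for $\hat h_\delta$.

In the same way, $\sum_A\Psi_J(A)=\Pf[T_{jl}]_{j,l\in J}$, with
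\[
T_{jl}=\sum_{x,y}\sgn(y-x)\sin(\theta_jx)\sin(\theta_ly).
\]
The reflection $x\to L-x$ shows that $T_{jl}=0$ for equal parities.
For $l$ odd, we have
$\sum_y\sgn(y-x)\sin(\theta_ly)=\cot(\theta_l/2)\cos(\theta_lx)$.
Hence, for $j$ even and $l$ odd,
\[
T_{jl}=\frac12\cot\frac{\theta_l}2
\left(\cot\frac{\theta_j+\theta_l}2+\cot\frac{\theta_j-\theta_l}2\right).
\]
It follows that $\sum_{j,l}|T_{jl}|\le C(L\ln L)^2$.
Expanding each Pfaffian into pairings, we get
$\sum_J|\Pf[T_{jl}]|\le(CL^2\ln^2L)^s$.
Parseval's identity then yields, for $L\le\e^U$,
\begin{equation}
Z_{2s}(L)=(2/L)^{2s}\sum_J\hat h(J)\Pf[T_{jl}]_{j,l\in J}
\le(CU^2)^s\max_J|\hat h(J)|.
\label{pars}
\end{equation}

\subsection{An auxiliary one-dimensional gas}

Introduce the pair potential
\[
K(x)=-\ln\tanh|x|=2\sum_{r\ \rm odd}\frac{\e^{-2r|x|}}{r},\qquad
\kappa=\int_{-\infty}^\infty K(x)\,\d x=\frac{\pi^2}4,
\]
so that $\gamma=1/(3\kappa)$.
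For $s$ distinct points $u_1,\dots,u_s$, set
\[
\K(u)=\sum_{i<i'}K(u_i-u_{i'}),\qquad\W(u)=\sum_iu_i-\K(u).
\]
Cauchy's determinant formula reads
\begin{equation}
\D(u,v)=\e^{\sum_i(v_i-u_i)}\;
\frac{\prod_{i<i'}\sinh|u_i-u_{i'}|\,\sinh|v_i-v_{i'}|}
{\prod_{i,i'}\cosh(u_i-v_{i'})}.
\label{cauchy}
\end{equation}
In particular $\D(u,u)=\e^{-2\K(u)}$.
We need two inequalities for points lying in $[0,U]$.

The first one is
\begin{equation}
\D(u,v)\le2^s\,\e^{U/4-\K(u)-\K(v)}.
\label{dup}
\end{equation}
Let $\eta$ consist of charges $+1$ at the $v_i$ and $-1$ at the $u_i$, and let
$\C(\eta)=\iint\ln\cosh(x-x')\,\eta(\d x)\,\eta(\d x')$.
Then~(\ref{cauchy}) becomes
\[
\ln\D(u,v)=-\K(u)-\K(v)+\frac12\,\C(\eta)+\int x\,\eta(\d x).
\]
The representation
\[
\ln\cosh x=\int_0^\infty\frac{1-\cos xy}{y\sinh(\pi y/2)}\,\d y
\]
shows that $\C\le0$ for every neutral distribution of charges.
Apply this to $\eta$ completed by a charge $1/2$ at 0 and a charge $-1/2$ at $U$:
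\[
\C(\eta)+\int\bigl(\ln\cosh x-\ln\cosh(U-x)\bigr)\,\eta(\d x)\le\frac12\ln\cosh U.
\]
On $[0,U]$ the integrand differs from $2x-U$ by at most $\ln2$.
Hence $\C(\eta)+2\int x\,\eta(\d x)\le U/2+2s\ln2$, which gives~(\ref{dup}).

The second inequality, for $U$ large and any $s$, is
\begin{equation}
\W(u)\le\frac{U^3}{6\kappa}+CU^2\ln U-2s\ln U.
\label{wup}
\end{equation}
We use a positivity argument going back to Onsager~\cite{onsager}.
Let $\tilde K\le K$ be the series for $K$ truncated to $r\le U$.
It is a positive definite function, with $\tilde K(0)\le2+\ln U$
and integral $\tilde\kappa=\kappa-O(1/U)$.
Let $\varphi(x)=(x+3\ln U)/\tilde\kappa$ on $[-3\ln U,\,U+\ln U]$,
and $\varphi=0$ elsewhere.
Convolution with the even kernel $\tilde K/\tilde\kappa$
preserves affine functions.
For $x\in[0,U]$, cutting off the affine function on the left can only increase
the convolution, while cutting it off on the right lowers it by $O(1/U)$.
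So $(\tilde K*\varphi)(x)\ge x+3\ln U-1$ on $[0,U]$.
Positive definiteness, applied to the point masses at the $u_i$ minus $\varphi$,
gives
\begin{align*}
\K(u)+\frac s2\,\tilde K(0)
&\ge\sum_i(\tilde K*\varphi)(u_i)-\frac12\int\varphi\;\tilde K*\varphi\\
&\ge\sum_i(u_i+3\ln U-1)-\frac{(U+4\ln U)^3}{6\tilde\kappa},
\end{align*}
since $\int\varphi\;\tilde K*\varphi\le\tilde\kappa\int\varphi^2$.
This proves~(\ref{wup}).

\subsection{Upper and lower estimates}

For $h$, we take the $u_i$ and $v_i$ to be the values of $-\ln\sin(\theta_j/2)$.
They lie in $[0,U]$ if $L\le\e^U$, and $M_j\le1/(2\sin(\theta_j/2))$.
Equations~(\ref{hhat}), (\ref{dup}) and~(\ref{wup}) give
\[
|\hat h(J)|\le\e^{U/4+\W(u)+\W(v)}\le U^{-4s}\exp(\gamma U^3+CU^2\ln U).
\]
With~(\ref{pars}), this proves~(\ref{zup}) for even $n$.
Deleting a walker can only increase $h$, so that $Z_n(L)\le LZ_{n-1}(L)$.
This settles odd $n$.

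For the lower estimate we choose one good set of modes.
Let $w_i=\sqrt{2\kappa i}$, where $i$ runs over the $s$ integers such that
$5\ln U\le w_i\le U-5\ln U$.
Set $k=2s\le U^2$.
For $i<i'$ we have $w_{i'}-w_i\ge(i'-i)\kappa/w_{i'}$.
Since $K$ is decreasing on $(0,\infty)$,
\[
\sum_{i<i'}K(w_{i'}-w_i)\le\frac{w_{i'}}\kappa\int_0^\infty K=\frac{w_{i'}}2
\]
for each $i'$.
Therefore
\begin{equation}
2\W(w)\ge\sum_iw_i=\frac{U^3}{3\kappa}-O(U^2\ln U).
\label{wlow}
\end{equation}

Let $J$ consist, for each $i$, of an odd integer within distance 1
of $L\e^{-w_i}$ and of the next even integer.
The $w_i$ are at least $\kappa/U$ apart and $L\e^{-w_i}\ge U^5/2$,
so these $k$ modes are distinct.
For both modes associated with $i$, equation~(\ref{mnu}) with $\delta=U^5$ gives
\[
\nu_j=\pi^2\delta\,\e^{-2w_i}\bigl(1+O(U^{-5})\bigr),\qquad M_j\ge c\,\e^{w_i}.
\]
We may thus take $u_i$ and $v_i$ equal to $w_i+O(U^{-5})$.
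The product~(\ref{cauchy}) has $O(U^4)$ factors,
each with logarithmic derivative $O(U)$.
Hence $\D(u,v)\ge c\,\D(w,w)$, and
$|\hat h_\delta(J)|\ge c^s\,\e^{2\W(w)}$.
Finally, Hadamard's inequality gives $|\Psi_J|\le k^{k/2}$, so that
\[
\sum_{|A|=k}h_\delta(A)\ge k^{-k/2}\,|\hat h_\delta(J)|.
\]
Together with~(\ref{wlow}), this proves~(\ref{zlow}).

\subsection{Walkers allowed to touch}

Dimers can share a gap, so we also need a version of~(\ref{zup})
for weakly ordered walkers.
Let $x=(x_1,\dots,x_k)$ with $1\le x_1\le\dots\le x_k\le m-1$,
and let $\tau_i$ be the time at which $x_i+S_i$ first reaches 0 or $m$.
Let $\O(x)$ be the event that
\[
x_i+S_i(t)\le x_j+S_j(t)\qquad
\text{for all }i<j\text{ and }t\le\min(\tau_i,\tau_j).
\]
For any fixed $z\ge1$, $U$ large and $m\le\e^U$, we claim that
\begin{equation}
Y(m,z):=\sum_{k\ge0}z^k\sum_x\Prob(\O(x))\le\exp(\gamma U^3+CU^2\ln U).
\label{yup}
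\end{equation}

Set $y_i=x_i+i$. These numbers are distinct, and their set determines $x$.
Call $i$ a bulk walker if $k<y_i<m$, and an edge walker otherwise.
Let there be $n$ bulk walkers and $r=k-n$ edge walkers.

A bulk walk $y_i+S_i$ leaves the interval $(k,m)$ no later than $\tau_i$.
On $\O(x)$, the bulk walks therefore leave it without meeting.
Summed over their starting points, this has weight $Z_n(m-k)$,
to be read as 1 if $n=0$.

The $y_i$ of the edge walkers lie in a set of $2k$ sites,
which leaves at most $4^k$ choices.
They satisfy $\min(x_i,m-x_i)\le k$, so that
$|\sin\theta_jx_i|\le\min(1,k\theta_j)$ for the modes of the interval $(0,m)$.
By~(\ref{exit}), the exit densities of all edge walkers at either end
are bounded by one function of time, with integral
\[
G=\frac2m\sum_j\frac{\sin\theta_j}{\lam_j}\min(1,k\theta_j)
\le\frac2\pi\int_0^\pi\min(1/\theta,k)\,\d\theta\le C\ln(k+2).
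\]
On $\O(x)$ their exit points are ordered like their labels.
This has probability at most $(2G)^r/r!$.

Bulk and edge walks are independent, and so
\[
Y(m,z)\le\sum_{n\ge0}\max_{L\le\e^U}Z_n(L)
\sum_{r\ge0}(4z)^{n+r}\frac{(C\ln(n+r+2))^r}{r!}.
\]
As $\ln(n+r+2)\le n+\ln(r+2)$, the sum over $r$ is at most $C^{n+1}$.
The factor $(C/U)^n$ in~(\ref{zup}) makes the sum over $n$ converge
for $U$ large, and~(\ref{yup}) follows.

\section{Blocked states: distribution of domain sizes}
\label{s4}

We now prove~(\ref{main}). Throughout this section $U=\ln\ell$.
By translation invariance, a density of final domains can be computed
by assigning each domain to an initial letter, in a translation-covariant way,
and taking the mean number of domains assigned to bond 0.

\subsection{Upper bound}

Consider a final plus domain of $\ell$ spins, and call its $\ell-1$ letters
{\it tagged}.
No condensation can ever take place between two existing tagged letters,
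since it would leave a minus letter between them.

Suppose first that $m\ge1$ tagged letters are present initially.
Let $a$ and $a'$ be the first and the last of them, and assign the domain to $a$.
Initially, the stretch from $a$ to $a'$ consists of $m$ plus letters
and of some number $k$ of {\it inner} dimers,
lying in the gaps $x_1\le\dots\le x_k$ among the $m-1$ gaps.
Its spin pattern has probability $p^{m+1}(pq)^k$.
No dimer can die between $a$ and $a'$.
Until it leaves the stretch, the $i$th inner dimer is therefore alive
and lies in gap $x_i+S_i$.
Dimers keep their order, so the event $\O(x)$ occurs.

The other $b=\ell-1-m$ tagged letters are created
in the cell to the left of $a$ or in the cell to the right of $a'$.
We claim that
\begin{equation}
b\le4\bigl(k+N^-(a)+N^+(a')\bigr)+2.
\label{births}
\end{equation}
Suppose that $B\ge b/2$ of them are created on the left,
the other case being symmetric.
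Call {\it front} the gap just to the left of the leftmost existing tagged letter.
Each of these $B$ letters is created in the front,
as the right member of a pair $-+$, and the new front lies inside this pair.
Consider the number of letters separating a given living dimer from the front.
It increases by one at each of these $B$ events,
on whichever side the dimer lies.
It can only decrease, by one unit, when the dimer itself jumps.
A dimer killed at the $r$th event lies in the front at that time,
and so has made at least $r-1$ jumps.
With $s=\lfloor B/2\rfloor$, the last $s$ events thus kill $s$ distinct dimers
which have each made at least $s$ jumps.
At most $k$ of them are inner dimers.
At most $N^-(a)$ come from the left of $a$.
At most $N^+(a')$ come from the right of $a'$,
as these must pass through the cell to the right of $a'$.
This proves~(\ref{births}).

Set $z=p^{-4}$.
The indicator of~(\ref{births}) is at most $p^{b-2}z^{k+N^-(a)+N^+(a')}$.
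The event $\O(x)$ only depends on the clocks of the inner dimers.
Conditionally on these clocks and on the initial stretch,
the mean of $z^{N^-(a)+N^+(a')}$ is bounded by a constant,
by~(\ref{long}), its mirror image, and the Cauchy--Schwarz inequality.
Since $p^{m+1}p^{b-2}=p^{\ell-2}$,
the density of domains with $m\ge1$ is at most
\[
Cp^\ell\sum_{m=1}^{\ell-1}Y(m,z)\le p^\ell\exp(\gamma U^3+CU^2\ln U),
\]
where we used~(\ref{yup}).

If $m=0$, all the tagged letters are created in one cell.
Assign the domain to the right end $a$ of this cell.
The proof of~(\ref{births}), applied from the creation of the first tagged letter
onwards, gives $\ell-2\le4(N^-(a)+N^+(a))+2$.
The number of domains assigned to $a$ is at most the number of dimers
visiting the cell, hence at most $R^-(a)+R^+(a)$.
By~(\ref{range}), (\ref{long}) and the Cauchy--Schwarz inequality,
these domains have density at most $C\ell^{-c\ell}$, which is negligible.

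\subsection{Lower bound}

Take $k$ and $\delta$ as in~(\ref{zlow}), with the time units of
Section~\ref{s3}, and let $m=\ell-1-k$.
For a set $A\subset\{1,\dots,m-1\}$ of size $k$,
consider the following initial pattern.
Its central stretch starts at bond 0, and consists of $m$ plus letters
with one dimer in each gap belonging to $A$.
It is preceded by $d$ copies of the spins ${+}{+}{-}{-}$
and followed by $d$ copies of ${-}{-}{+}{+}$,
where $d$ is a constant to be fixed.
The pattern has probability $p^{m+1}(pq)^{k+4d}$,
and different sets $A$ give disjoint events.
The two minus letters next to the central stretch will be called {\it guards}.

Ignore for a moment the dimers outside the pattern.
We ask that the walks of the $k$ inner dimers realize the event defining
$h_\delta(A)$, with $L=m$.
They then never share a gap, and they all leave the stretch alive.
We also ask that each of them, within a time $\delta$ after leaving,
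reaches the nearest odd gap without reentering the stretch,
and is killed there by its third clock.
Such a death inserts a minus letter and a plus letter,
the latter on the side of the stretch, and leaves a single odd gap
between the guard and the stretch.
As exits at the same end are $\delta$ apart, these events do not interfere.

A dimer preceded by $r<k$ others at its end must walk from 0 to $-r$,
counting inwards as positive, before reaching 1.
This has probability $1/(r+1)\ge1/k$.
The mean time to reach $-r$ or 1 is $r/2$, so this time exceeds $\delta/2$
with probability at most $k/\delta\le1/(2k)$.
In the present units the third clock has rate $1/W_0\ge1$.
It then rings before the next jump, and within a time $\delta/2$,
with probability at least $1/4$.
These requirements only involve the clocks of each dimer after its own exit.
The whole scenario therefore has probability at least $(8k)^{-k}h_\delta(A)$.

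The scenario is an event for the clocks of the inner dimers.
It does take place provided that no outer dimer ever jumps over a guard.
Condition on the inner clocks, and apply~(\ref{walls})
as in the proof of~(\ref{range}).
An outer dimer has at least $d$ additional odd gaps to cross,
so the probability that one of them passes a guard is at most $C(2/3)^d$.
We fix $d$ so that this is at most $1/2$.

The outcome is a maximal run of $m+k=\ell-1$ plus letters,
whose first initial letter is at bond 0.
Therefore
\[
\rho_+(\ell)\ge c\,p^\ell\left(\frac{q}{8k}\right)^k\sum_{|A|=k}h_\delta(A)
\ge p^\ell\exp(\gamma U^3-CU^2\ln U),
\]
by~(\ref{zlow}) and $k\le U^2$.
This completes the proof of~(\ref{main}).

\section{Blocked states: comparison with a priori ensembles}
\label{s5}

The final word contains the initial one, so all domains are finite.
The probability $P_\ell$ that $\ell$ given consecutive spins are all $+$
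in the final state is thus
\begin{equation}
P_\ell=\sum_{\ell'\ge\ell}(\ell'-\ell+1)\rho_+(\ell')
=p^\ell\exp\left(\gamma\ln^3\ell+O(\ln^2\ell\,\ln\ln\ell)\right).
\label{pl}
\end{equation}

\subsection{Finite transfer matrices}

Suppose that the probabilities of spin patterns under $\mu$
are given by products of finite matrices, one for each spin,
between two fixed vectors.
This is the case for the a priori ensembles of~\cite{dgl2},
and for any Markov or hidden Markov chain with finitely many states.
The series $\sum_\ell P_\ell x^\ell$ is then a rational function.
By~(\ref{pl}) its radius of convergence is $1/p$,
so that $P_\ell/p^\ell$ grows at most as a power of $\ell$.
This contradicts~(\ref{pl}), and proves~(A).

\subsection{Gibbs ensembles}

One may try to repair the Edwards hypothesis by fixing other observables
besides the energy.
The corresponding canonical ensembles are Gibbs measures
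on the set of blocked configurations.
Let $\Phi_X$, for finite $X\subset\mathbb{Z}$, be a translation-invariant
interaction with $\sum_{X\ni0}\|\Phi_X\|_\infty<\infty$.
Its boundary energy on $I=\{1,\dots,\ell\}$ is
\[
\B(\ell)=\sum_{X\cap I\ne\emptyset,\ X\not\subset I}\|\Phi_X\|_\infty.
\]
We show that, if $\mu$ is a Gibbs measure for $\Phi$, then
\begin{equation}
\liminf_{\ell\to\infty}\frac{\B(\ell)}{\ln^3\ell}\ge\frac{1}{3\pi^2}.
\label{gibbs}
\end{equation}
In this subsection the constants may depend on $\Phi$.
Detecting non-Gibbsian behavior through the probability of large aligned regions
is a known idea; see for instance~\cite{ft}.

Let $\Lambda$ be $I$ extended by two sites on each side.
Any pattern on $I$ which avoids ${+}{-}{+}$ and ${-}{+}{-}$
can be joined to any blocked configuration outside $\Lambda$,
by letting each of the four extra spins copy its neighbor
in $I$ or outside $\Lambda$.
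The number of admissible ways to fill these sites is thus between 1 and 16.
The energy in $\Lambda$ differs from $\sum_{X\subset I}\Phi_X$
by at most $\B(\ell)+C$.
Hence the conditional probability that $I$ is all $+$,
given the spins outside $\Lambda$, lies within a factor $\e^{2\B(\ell)+C}$
of a number independent of those spins.
It is therefore at least $P_\ell\,\e^{-4\B(\ell)-C}$.

Apply this with all the spins of $\{\ell+3,\dots,2\ell+2\}$ equal to $+$.
Given everything else, the two spins between the two intervals
are then both $+$ with probability at least $c$. So
\[
P_{2\ell+2}\ge P_\ell^2\,\e^{-4\B(\ell)-C}.
\]
By~(\ref{pl}), $\ln(P_\ell^2/P_{2\ell+2})=(\gamma+o(1))\ln^3\ell$.
This proves~(\ref{gibbs}), and hence~(B).
The excluded cases contain all interactions of finite range,
for which $\B$ is bounded, and also pair couplings decaying as the inverse
square of the distance, for which $\B(\ell)=O(\ln\ell)$.

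\subsection{Independent domains}

The proof of~(C) combines~(\ref{main}) with the conservation of magnetization.
Let $m_N(t)=\sum_{n=1}^N\s_n(t)$.
We first show that, for $|\beta|$ small enough,
\begin{equation}
\lim_{N\to\infty}\frac1N\ln\Ex\,\e^{\beta m_N(\infty)}
=\ln(p\e^\beta+q\e^{-\beta}).
\label{cons}
\end{equation}

Up to an error of at most 1, $m_N$ is the sum of the signs of the letters
on bonds $1,\dots,N$.
Let $a$ and $a'$ be the first initial letters at or after bonds 1 and $N+1$.
The sum of the signs of the letters from $a$ included to $a'$ excluded
is constant in time.
The letter $a$ moves by twice the net number of dimers crossing it,
hence by at most $2(R^-(a)+R^+(a))$, and similarly for $a'$.
The distances from $a$ to 1 and from $a'$ to $N+1$ have exponential tails.
By~(\ref{range}), so does $\Delta_N=m_N(\infty)-m_N(0)$, uniformly in $N$.
This remains true, uniformly in $|\beta|\le1$, under the product measure
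obtained by tilting the initial state by $\e^{\beta m_N(0)}$.
Denoting the tilted expectation by $\Ex_\beta$, we have
\[
\Ex\,\e^{\beta m_N(\infty)}
=(p\e^\beta+q\e^{-\beta})^N\,\Ex_\beta\,\e^{\beta\Delta_N}.
\]
For small $|\beta|$ the last factor is bounded away from 0 and $\infty$,
which proves~(\ref{cons}).

Now suppose that the sizes of successive domains are independent,
so that $\mu$ is a stationary alternating renewal process.
Let $F_\pm$ be the generating functions of the sizes of plus and minus domains.
By~(\ref{main}), their radii of convergence are $1/p$ and $1/q$.
Decompose $\{1,\dots,N\}$ into domains.
The series $\sum_Nx^N\,\Ex\,\e^{\beta m_N(\infty)}$ is then a geometric series
of ratio $F_+(x\e^\beta)F_-(x\e^{-\beta})$,
up to a positive factor and an additive term which come from the two ends
and are finite near $x=1$, $\beta=0$.
For small $\beta$, this ratio must therefore equal 1 at the radius of convergence,
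which is $x=1/(p\e^\beta+q\e^{-\beta})$ by~(\ref{cons}).
Setting $y=xp\e^\beta$, we obtain
\begin{equation}
F_+\!\left(\frac yp\right)F_-\!\left(\frac{1-y}q\right)=1
\label{ren}
\end{equation}
for $y$ near $p$.
Both factors are analytic on $0<y<1$,
so~(\ref{ren}) holds on the whole interval.

As $y\to1$, the second factor is at least $c(1-y)^{\ell_0}$,
where $\ell_0$ is any possible size of a minus domain.
Keeping only the term $\ell=\lceil1/(1-y)\rceil$ in the first factor,
we see from~(\ref{main}) that it grows faster than any power of $1/(1-y)$.
This contradicts~(\ref{ren}), and proves~(C).

\section{Discussion}

The two factors of~(\ref{main}) have distinct origins.
The exponential $p^\ell$ is inherited from the initial state:
a large final domain must be almost entirely in place from the start.
The second factor measures the size of its basin of attraction.
A number of order $\ln^2\ell$ of minority spins, spread over all scales
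of distance from the two ends, can be evacuated without colliding,
and each brings an entropy of order $\ln\ell$.
This is the contribution that a flat measure leaves out,
and that no short-range reweighting can restore.
Its leading term depends neither on $W_0$ nor on $p$.

The same factor suggests why the simulations of~\cite{dgl2}
gave a decay length larger than $1/\ln2$.
For $p=1/2$, the two explicit terms of $-\ln f(\ell)$ have slope
$\ln2-4\ln^2\ell/(\pi^2\ell)$.
At $\ell=30$ this corresponds to an apparent length of about $1.9$,
to be compared with the measured $1.75$.
This comparison is only indicative,
as the error term of~(\ref{main}) need not be small at such sizes.

Several questions remain open.
The coupling of Table~\ref{t2} requires $W_0\le1$,
and we have not treated larger rates.
The bound~(\ref{gibbs}) does not exclude a Gibbs description
with sufficiently long-range interactions.
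Finally, our method gives no exact expression for typical quantities,
such as the mean energy of the blocked states,
for which the simulations of~\cite{dgl2} remain the reference.

\begin{thebibliography}{99}

\bibitem{edwards}
S.F. Edwards, in {\it Granular Matter: An Interdisciplinary Approach},
ed. A.~Mehta (Springer, New York, 1994).

\bibitem{gl}
C. Godr\`eche and J.M. Luck,
{\it Metastability in zero-temperature dynamics: Statistics of attractors},
arXiv:cond-mat/0412077.

\bibitem{kl}
P.L. Krapivsky and J.M. Luck,
{\it Jamming and metastability in one dimension: from the kinetically
constrained Ising chain to the Riviera model}, arXiv:2211.12815.

\bibitem{plk}
V. Privman, Phys. Rev. Lett. {\bf 69}, 3686 (1992);
P.L. Krapivsky, J. Stat. Phys. {\bf 74}, 1211 (1994).

\bibitem{dgl1}
G. De Smedt, C. Godr\`eche, and J.M. Luck, Eur. Phys. J. B {\bf 27}, 363 (2002).

\bibitem{camia}
F. Camia, {\it A note on Edwards' hypothesis for zero-temperature Ising dynamics},
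arXiv:cond-mat/0410543.

\bibitem{kawa}
K. Kawasaki, Phys. Rev. {\bf 145}, 224 (1966).

\bibitem{cks}
S.J. Cornell, K. Kaski, and R.B. Stinchcombe, Phys. Rev. B {\bf 44}, 12263 (1991).

\bibitem{dgl2}
G. De Smedt, C. Godr\`eche, and J.M. Luck,
{\it Metastable states of the Ising chain with Kawasaki dynamics},
Eur. Phys. J. B {\bf 32}, 215 (2003); arXiv:cond-mat/0210477.

\bibitem{mbd}
G.I. Menon, M. Barma, and D. Dhar, J. Stat. Phys. {\bf 86}, 1237 (1997).

\bibitem{liggett}
T.M. Liggett, {\it Interacting Particle Systems} (Springer, New York, 1985).

\bibitem{bremaud}
P. Br\'emaud, {\it Point Processes and Queues: Martingale Dynamics}
(Springer, New York, 1981), Chapter II.

\bibitem{km}
S. Karlin and J. McGregor, Pacific J. Math. {\bf 9}, 1141 (1959).

\bibitem{fisher}
M.E. Fisher, J. Stat. Phys. {\bf 34}, 667 (1984).

\bibitem{stem}
J.R. Stembridge, Adv. Math. {\bf 83}, 96 (1990).

\bibitem{kms}
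A. Kundu, S.N. Majumdar, and G. Schehr,
{\it Maximal distance travelled by $N$ vicious walkers till their survival},
arXiv:1402.3964.

\bibitem{bruijn}
N.G. de Bruijn, J. Indian Math. Soc. {\bf 19}, 133 (1955).

\bibitem{onsager}
L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).

\bibitem{ft}
R. Fern\'andez and A. Toom,
{\it Non-Gibbsianness of the invariant measures of non-reversible cellular
automata with totally asymmetric noise}, arXiv:math-ph/0101014.

\end{thebibliography}
\end{document}
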